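# Approximation Schemes for Weighted Local Hamiltonians on Planar and $H$-Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract** We give a deterministic polynomial-time approximation scheme (PTAS) for the ground-state energy of quantum spin glasses on planar graphs, with no restriction on degrees or interaction strengths. This answers a question of Bansal, Bravyi, and Terhal (2007) in its original, relative-error form. Earlier schemes require bounded degree or have an error proportional to the number of interactions times the strongest one.

Our scheme covers every $k$-local Hamiltonian whose factor graph excludes a fixed minor $H$. At any temperature, it approximates the free energy within $\epsilon$ times the total interaction strength, and the exponent of its running time is independent of $H$, $k$, and $\epsilon$. In particular, we obtain a PTAS for weighted QUANTUM MAX-CUT on every proper minor-closed class of graphs.

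The algorithm applies Baker's decomposition and then guesses local marginals in a dynamic program. It rests on a structural theorem: a near-optimal state can be chosen as a tensor product over clusters of size $2^{\mathcal{O}(\epsilon^{-1}\log\epsilon^{-1})}$. We show that size $2^{\Omega(1/\epsilon)}$ is necessary, even on trees.

**Keywords:** Approximation Schemes; Graph Minors; Local Hamiltonians; Quantum Max-Cut; Free Energy.

## 1 Introduction

Baker's approach [1] reduces a planar graph to bounded treewidth at the price of an $\epsilon$-fraction of its weight. Demaine et al. [2] extended it to all $H$-minor-free graphs, and Tazari [3] showed how to compute the decomposition in polynomial time with an exponent independent of $H$. For a classical spin system, this suffices to approximate the ground-state energy: one drops a few couplings and minimizes the rest by dynamic programming. For a quantum system the second step fails, because the problem is QMA-hard already on a path [4].

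Bansal, Bravyi, and Terhal [5] asked what can be saved. They considered traceless 2-local Hamiltonians on planar graphs with couplings of widely varying strengths, and sought the ground-state energy up to a *relative* error $\epsilon$. They obtained a PTAS for graphs of bounded degree, and for stars whose couplings agree up to a constant factor. They left general planar graphs open.

Brandão and Harrow [6, Theorem 12] settled the case of comparable strengths. Their randomized algorithm works on all planar graphs and has additive error $\epsilon J|E|$, where $J$ is the largest norm of a term and $|E|$ is the number of terms. Bergamaschi [7] obtained this type of error on $H$-minor-free graphs, for both the ground-state energy and the free energy of 2-local Hamiltonians. However, $J|E|$ can exceed the magnitude of the ground-state energy by a factor linear in the number of spins. Recent work gives subexponential algorithms for general local Hamiltonians and polynomial ones on lattices [8]. To our knowledge, no PTAS for arbitrary strengths was known even on trees.

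**Arbitrary Interaction Strengths**. We give such a PTAS on all $H$-minor-free graphs. The underlying algorithm has additive error $\epsilon W$, where $W$ is the *sum* of the norms of the terms. We then show that, after regrouping the terms of a traceless Hamiltonian, $W$ is within a constant factor of the magnitude of the ground-state energy. As an application, we obtain a PTAS for weighted QUANTUM MAX-CUT [9] on these classes. On general graphs, that problem is NP-hard to approximate within some constant factor [10].

**Many-Body Terms and Temperature**. We allow terms on $k$ spins and only require the bipartite graph of spins and terms to exclude a minor, following Khanna and Motwani's notion of planarity for classical constraints [11]. This includes, for example, plaquette interactions in the plane. The same algorithm approximates the free energy at every temperature.

The running time is $2^{2^{\mathcal{O}(\epsilon^{-1}\log\epsilon^{-1})}}$ times a fixed polynomial. For the weaker error $\epsilon J|E|$, the dependence on $\epsilon$ in [7] is better, being singly exponential.

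**Clusters at Many Scales**. The algorithms of [6,7] put the spins of high degree into a product state. With weights, this can cost a constant fraction of the energy: two spins may each have many weak couplings and still need to be entangled through one strong coupling. Moreover, a spin can be a hub for its lighter neighbors and a leaf of a heavier one, over an unbounded number of scales.

We therefore keep hubs entangled. After Baker's decomposition, we apply the shifting strategy [12] a second time, to the logarithms of the weights. This yields clusters of bounded size such that almost every term joining two clusters joins very different scales. We decouple these terms by measuring a few spins on their *light* side. The analysis uses the conditioning argument of Brandão and Harrow [6], which goes back to Raghavendra and Tan [13], and Bergamaschi's observation [7] that such a procedure does not lose entropy. What is new is the choice of clusters and measured spins, which treats all scales at once with no accumulation of error. Finally, in the spirit of the guess-and-conquer technique of [3], we guess the small amount of information through which each cluster meets the others and solve the clusters separately.

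**Organization**. Section 2 fixes notation. We construct the clusters in Section 3 and prove in Section 4 that products over them are near-optimal. The algorithm and its consequences follow in Section 5, and Section 6 concludes.

## 2 Preliminaries

**Graphs**. We refer to [14] for minors and tree decompositions. Recall that every clique lies in some bag, and that a tree decomposition of width $t$ can be found in time $2^{\mathcal{O}(t^3)}n$ if one exists [15]. We use two standard properties.

**Lemma 1.** *Let $G$ have $n$ vertices and treewidth at most $t$.*

*(i) The vertices can be ordered so that each has at most $t$ later neighbors. Hence each vertex is the first vertex of at most $(t+1)^{k-1}$ cliques of size at most $k$.*

*(ii) For every $s\ge1$, one can remove at most $(t+1)n/s$ vertices so that all components have at most $s$ vertices. Given a tree decomposition, this takes polynomial time.*

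*Proof.* Part (i) is the usual elimination ordering. For (ii), root the decomposition. While more than $s$ vertices remain, choose a lowest node whose subtree contains more than $s$ remaining vertices. Remove the remaining vertices of its bag and set aside the other remaining vertices of the subtree. Those set aside are separated from the rest, and each of their components lies below a single child, so it has at most $s$ vertices. A round removes at most $t+1$ vertices and disposes of more than $s$. □

**Hamiltonians**. Let $V$ be a set of $n$ spins (*qudits*) of dimension $d\ge2$. A *$k$-local Hamiltonian* is a sum $\mathcal{H}=\sum_{e\in E}h_e\ne0$, where $E$ is a family of nonempty subsets of $V$ of size at most $k$ and $h_e$ is a nonzero Hermitian operator on the qudits in $e$. We call the members of $E$ *terms*. The *strength* of a term, the *total strength*, and the *load* of a qudit are
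$$w_e=\|h_e\|,\qquad W=\sum_{e\in E}w_e,\qquad W_v=\sum_{e\ni v}w_e .$$
Note that $\sum_vW_v\le kW$.

The *interaction graph* joins two qudits if they lie in a common term. The *factor graph* is the bipartite graph on $V\cup E$ that joins each term to its qudits. We call $\mathcal{H}$ *$H$-minor-free* if its factor graph is. This is the more general condition. If the interaction graph excludes $K_r$, then the factor graph is a subgraph of a clique-sum of that graph with cliques on at most $r$ vertices, and so it excludes $K_{r+1}$.

**States and Entropy**. A *state* is a density matrix $\rho$. We write $\rho_A$ for its marginal on $A$ and $S(\rho)=-\operatorname{tr}\rho\ln\rho$ for its entropy. For a temperature $T\ge0$, let
$$f_T(\rho)=\operatorname{tr}(\mathcal{H}\rho)-T\,S(\rho),\qquad F_T=\min_\rho f_T(\rho).$$
Then $F_0$ is the ground-state energy, and for $T>0$, $F_T=-T\ln\operatorname{tr}e^{-\mathcal{H}/T}$ is the free energy. For a partition $\mathcal{C}$ of $V$, a *$\mathcal{C}$-product* is a state of the form $\bigotimes_{C\in\mathcal{C}}\sigma_C$.

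We use the following facts [16]. Entropy is subadditive and at most the logarithm of the dimension. The conditional entropy $S(A|B)$ does not decrease when a channel, such as a measurement, is applied to $B$. If $X$ is classical, then $S(A|X)$ is the average entropy of the conditional states of $A$. Finally, Pinsker's inequality states that $\|\rho_{AB}-\rho_A\otimes\rho_B\|_1^2\le2I(A:B)$, where $I(A:B)=S(A)-S(A|B)$.

**Measuring a Qudit**. Let $\Pi_x$ range over the $d(2d-1)$ projectors onto the vectors $|a\rangle$ and $(|a\rangle+\omega|b\rangle)/\sqrt2$, where $1\le a<b\le d$ in the second case and $\omega\in\{\pm1,\pm i\}$. They sum to $(2d-1)I$, so the operators $P_x=\Pi_x/(2d-1)$ form a measurement. Define
$$D_a=(2d-1)\Pi_a,\qquad D_{a,b,\omega}=\tfrac{2d-1}{2}\,(\Pi_{a,b,\omega}-\Pi_{a,b,-\omega}).$$
Comparing diagonal and off-diagonal entries shows that every $d\times d$ matrix $Y$ satisfies
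$$Y=\sum_x\operatorname{tr}(P_xY)\,D_x,\qquad\text{and moreover }\|D_x\|_1=2d-1.\tag{1}$$
We always use this measurement, and write $X_B$ for the outcomes obtained by measuring each qudit of a set $B$. The following estimate is of the kind used in [6].

**Lemma 2.** *For every state $\rho$ and disjoint sets $A,B$ of qudits,*
$$\|\rho_{A\cup B}-\rho_A\otimes\rho_B\|_1\le(2d)^{|B|}\sqrt{2I(A:X_B)}.$$

*Proof.* Let $\xi=\rho_{A\cup B}-\rho_A\otimes\rho_B$. For a tuple $x$ of outcomes on $B$, let $P_x$ and $D_x$ be the corresponding tensor products, and put $\xi_x=\operatorname{tr}_B((I\otimes P_x)\xi)$. By (1), $\xi=\sum_x\xi_x\otimes D_x$, so $\|\xi\|_1\le(2d)^{|B|}\sum_x\|\xi_x\|_1$. The last sum is the trace norm of the difference between the joint state of $A$ and $X_B$ and the product of its marginals. Now apply Pinsker's inequality. □

**Computation**. The temperature and the real and imaginary parts of all matrix entries are rational, and $N$ is the bit length of the input. Constants in $\mathcal{O}$-notation may depend on $H$, $k$, and $d$, except that the exponent in $N^{\mathcal{O}(1)}$ is absolute. Our algorithm needs only $w_e\ge\|h_e\|$, so it may work with rational upper bounds that are correct within a factor of 2, after halving $\epsilon$.

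## 3 Partitioning a Hamiltonian

We partition twice. The first step uses the excluded minor and yields bounded treewidth. The second uses the loads and yields clusters of bounded size.

### 3.1 Reduction to Bounded Treewidth

**Theorem 3 (Demaine et al. [2]; Tazari [3, Theorem 6]).** *Each graph $H$ has a constant $c_H$ with the following property. Given an $H$-minor-free graph and an integer $p$, one can split its vertices into $p$ classes so that deleting any one class leaves treewidth at most $c_Hp$. A single algorithm does this for all $H$, in time $g(H)$ times a fixed polynomial, for some function $g$.*

**Lemma 4.** *Given an $H$-minor-free $k$-local Hamiltonian and $p\ge2$, one can compute in polynomial time families $E_1,\dots,E_p\subseteq E$ such that*

*(i) every term is missing from at most $k+1$ of the families; and*

*(ii) the interaction graph of each family has treewidth at most $k(c_Hp+1)$.*

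*Proof.* Apply Theorem 3 to the factor graph. Let $E_i$ consist of the terms $e$ such that neither $e$ nor any of its qudits is in class $i$. This gives (i).

For (ii), take a tree decomposition of width at most $c_Hp$ of the factor graph without class $i$. In every bag, replace each term of $E_i$ by its qudits and delete the other terms. The bags containing a qudit still form a subtree, since the subtree of a term meets the subtrees of all its qudits. The qudits of class $i$ are isolated and receive their own bags. □

### 3.2 Separating the Scales

**Lemma 5.** *Suppose the interaction graph $G$ has treewidth at most $t$. Let $q,K\ge2$ be integers and $s=q(t+1)K^q$. Given a tree decomposition, one can compute in polynomial time a partition $\mathcal{C}$ of $V$ into* clusters *and a family of* regular *terms such that*

*(i) every cluster has at most $s$ qudits and is connected in $G$;*

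*(ii) the terms that are not regular have total strength at most $2kW/q$; and*

*(iii) the nonempty intersections of a regular term with the clusters can be ordered as $e_1,\dots,e_j$ so that $W_u\ge KW_v$ whenever $u\in e_i$, $v\in e_{i'}$, and $i<i'$.*

*Proof.* Qudits of load zero lie in no term and become singleton clusters. Give every other qudit the *level* $\ell(v)=\lfloor\log_KW_v\rfloor$. Choose a residue $r$ modulo $q$ such that the qudits with $\ell(v)\equiv r$ have total load at most $kW/q$, and *remove* them. The remaining qudits form *bands*
$$V_a=\{v: r+aq<\ell(v)<r+(a+1)q\},\qquad a\in\mathbb{Z}.$$
Loads in one band differ by a factor less than $K^q$. Loads in different bands differ by a factor more than $K$.

Apply Lemma 1(ii) to each $G[V_a]$. This removes at most $|V_a|/(qK^q)$ further qudits from $V_a$, and their load is at most a $1/q$-fraction of the load of $V_a$. In total, the removed qudits have load at most $2kW/q$.

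The clusters are the components of what is left of each $G[V_a]$, together with one singleton for each removed qudit. A term is regular if it contains no removed qudit. Then (i) and (ii) hold. A regular term meets each band in a clique, which lies in a single cluster. Ordering its intersections by decreasing band gives (iii). □

## 4 Near-Optimal Product States

We now show that entanglement between the clusters is worth little. The gap $K$ will be much smaller than the size of a cluster. It is therefore essential that we estimate correlations only among the few qudits of a single term.

### 4.1 Decoupling the Clusters

For integers $t\ge1$ and $q\ge2$, set
$$m=2dk^3(2d)^{2k}q^2,\qquad K=mk^2(t+1)^{k-1}q.\tag{2}$$
With this choice, the bound in Lemma 5 is $s=(tq)^{\mathcal{O}(q)}$.

**Theorem 6.** *Suppose the interaction graph has treewidth at most $t$, and let $\mathcal{C}$ be the partition of Lemma 5 with $K$ as in (2). For every state $\rho$ and every $T\ge0$, there is a $\mathcal{C}$-product $\sigma$ with*
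$$f_T(\sigma)\le f_T(\rho)+(4k+3)W/q.$$

*Proof.* Consider a regular term $e$ with parts $e_1,\dots,e_j$ as in Lemma 5(iii). For each $i<j$, create a *link* of weight $w_e$ with *head* $e_i$ and *tail* $e_{i+1}\cup\dots\cup e_j$. For a head $A$, let $\mu_A$ be the total weight of the links with head $A$. Then $\sum_A\mu_A\le kW$. A *random tail* of $A$ is the tail of one of these links, chosen with probability proportional to its weight.

*The measured qudits.* Independently for each head $A$, draw $m$ independent random tails $B^A_1,\dots,B^A_m$ and a uniform index $i_A\in\{0,\dots,m-1\}$. Let
$$M=\bigcup_A\;\bigcup_{i\le i_A}B^A_i .$$
A head $A$ contributes at most $mk$ qudits to $M$, each of load at most $\min_{u\in A}W_u/K$. Heads are cliques of size at most $k$. Charging each head to its first vertex in the ordering of Lemma 1(i), we get
$$\sum_{v\in M}W_v\le\frac{mk}{K}\sum_A\min_{u\in A}W_u\le\frac{mk}{K}\,(t+1)^{k-1}\,kW=\frac Wq.\tag{3}$$

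Measure the qudits of $M$ in the state $\rho$. Let $\rho^z$ be the state of $V\setminus M$ conditioned on the outcome $X_M=z$, so that $\mathbb{E}_z\rho^z=\rho_{V\setminus M}$. Let $\tilde\rho^z$ be the product of $\rho^z$ with the maximally mixed state on $M$, and define
$$\sigma^z=\bigotimes_{C\in\mathcal{C}}\tilde\rho^z_C .$$
We show that $\sigma^z$ satisfies the claimed inequality in expectation over $M$ and $z$.

*Entropy.* For every $M$, subadditivity and the monotonicity of conditional entropy give
$$\mathbb{E}_zS(\sigma^z)\ge S(V\setminus M\,|\,X_M)+|M|\ln d\ge S(V\setminus M\,|\,M)+S(M)=S(\rho).\tag{4}$$

*Correlations across a link.* For a link with head $A$ and tail $B$, let
$$\Delta_M(A,B)=\mathbb{E}_z\|\rho^z_{A\cup B}-\rho^z_A\otimes\rho^z_B\|_1$$
if $M$ avoids $A\cup B$, and let $\Delta_M(A,B)=0$ otherwise.

Fix a head $A$ and condition on the choices made for all other heads. Let $M'$ be their contribution to $M$. If $M'$ meets $A$, then $\Delta_M$ vanishes on all links with head $A$. So assume that it does not.

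For $U\subseteq V\setminus A$, put $g(U)=S(A|X_U)$, evaluated in the state obtained from $\rho$ by measuring $U$. The function $g$ is nonincreasing and takes values in $[0,k\ln d]$. The tails of $A$ avoid $A$, and hence so does $M$. If a tail $B$ avoids $M$, then $g(M)-g(M\cup B)$ is the average over $z$ of $I(A:X_B)$ in $\rho^z$. Lemma 2 and Jensen's inequality yield
$$\Delta_M(A,B)^2\le2(2d)^{2k}\bigl(g(M)-g(M\cup B)\bigr).$$
This also holds when $B$ meets $M$, since then the left side is zero.

Write $U_i=M'\cup B^A_1\cup\dots\cup B^A_i$, so that $M=U_{i_A}$. The set $B=B^A_{i_A+1}$ is a random tail independent of $M$. Since $i_A$ is uniform,
$$\mathbb{E}\bigl[g(M)-g(M\cup B)\bigr]=\frac1m\sum_{i=0}^{m-1}\mathbb{E}\bigl[g(U_i)-g(U_{i+1})\bigr]\le\frac{k\ln d}{m}.$$
By Jensen's inequality and (2), $\mathbb{E}\,\Delta_M(A,B)\le1/(kq)$. Removing the conditioning, multiplying by $\mu_A$, and summing over the heads gives
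$$\mathbb{E}\sum_{\text{links}}w_e\,\Delta_M(A,B)\le W/q.\tag{5}$$

*Energy.* Let $e$ be a regular term that avoids $M$. Then $\mathbb{E}_z\rho^z_e=\rho_e$ and $\sigma^z_e=\rho^z_{e_1}\otimes\dots\otimes\rho^z_{e_j}$. Splitting off one part at a time, we obtain
$$\|\rho^z_e-\sigma^z_e\|_1\le\sum_{i<j}\bigl\|\rho^z_{e_i\cup\dots\cup e_j}-\rho^z_{e_i}\otimes\rho^z_{e_{i+1}\cup\dots\cup e_j}\bigr\|_1 .$$
By (5), the expected energy of all these terms together increases by at most $W/q$. The energy of any other term $e$ increases by at most $2w_e$. By Lemma 5(ii) and (3), those terms have total strength at most $(2k+1)W/q$. Hence the expected energy increases by at most $(4k+3)W/q$. Together with (4), this proves the theorem. □

The existence statement does not need an excluded minor.

**Corollary 20.** *Let $\mathcal{G}$ be a subgraph-closed class whose $n$-vertex graphs have balanced separators of size $\mathcal{O}(n^{1-\gamma})$, for some fixed $0<\gamma<1$. For every $\epsilon>0$ there is an $s$ such that every $k$-local Hamiltonian with interaction graph in $\mathcal{G}$ has, at each temperature $T$, a product $\sigma$ over clusters of size at most $s$ with $f_T(\sigma)\le F_T+\epsilon W$.*

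*Proof.* Lemma 5 and Theorem 6 use treewidth only through Lemma 1. Graphs in $\mathcal{G}$ have linearly many edges [17], so part (i) holds with a constant $t$. Part (ii) holds with $\mathcal{O}(n/s^\gamma)$ removed vertices, by recursive separation [18]. Take $q\ge(4k+3)/\epsilon$, and choose $s$ so large that this number is at most $n/(qK^q)$. □

Thus non-uniform weights cannot force long-range entanglement in all low-energy states on such graphs.

### 4.2 The Size of the Clusters

For comparable strengths, the running time in [7] is singly exponential in a polynomial of $1/\epsilon$. With arbitrary strengths, already the size of the clusters must be exponential.

**Theorem 7.** *For every $0<\epsilon\le1/8$, there is a 2-local Hamiltonian with $d=8$ on a tree of maximum degree at most 3 such that every $\mathcal{C}$-product of energy at most $F_0+\epsilon W$ has a cluster of size $2^{\Omega(1/\epsilon)}$.*

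*Proof.* Take a complete binary tree of depth $\ell=\lfloor1/(8\epsilon)\rfloor$, and regard each qudit as three qubits. Give each edge a private qubit at both of its ends. For an edge between depths $j-1$ and $j$, let $h_e$ be $-2^{-j}$ times the singlet projector on these two qubits. Then $W=\ell$ and $F_0=-\ell$.

A product of two qubit states has singlet probability at most $1/2$. Hence an edge joining different clusters raises the energy by at least $w_e/2$. Moreover, $w_e$ is the probability that $e$ lies on the path from the root to a uniformly random leaf. If the cluster of the root contains at most half of the leaves, then this path leaves the cluster with probability at least $1/2$. The energy is then at least $F_0+1/4>F_0+\epsilon W$. So that cluster has more than $2^{\ell-1}$ qudits. □

## 5 Guessing the Marginals

It remains to optimize over $\mathcal{C}$-products. We guess the marginal of each cluster on each term that meets it. A guess need not be consistent with any state, so we charge a penalty for deviating from it.

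### 5.1 The Algorithm

**Lemma 8.** *In the setting of Theorem 6, one can compute a $\mathcal{C}$-product $\sigma$ and a number $\Psi$ with*
$$f_T(\sigma)\le\Psi\le F_T+(6k+4)W/q$$
*in time $2^{s(tq)^{\mathcal{O}(1)}}N^{\mathcal{O}(1)}$.*

*Proof.* For a cluster $C$, let $\mathcal{Q}_C$ be the family of its nonempty intersections with terms. By Lemma 1(i), $|\mathcal{Q}_C|\le s(t+1)^{k-1}$. For $Q\in\mathcal{Q}_C$, put
$$\lambda_Q=\sum_{e:\,e\cap C=Q}w_e .$$
These numbers sum to at most $kW$ over all clusters. For each $Q$, fix a set of $q^{\mathcal{O}(1)}$ rational states on $Q$ that approximates every state on $Q$ within $1/q$ in trace norm. A *guess* $\tau_C$ for $C$ selects one such state $\tau_Q$ for each $Q\in\mathcal{Q}_C$.

For each guess, consider the following function of a state $\eta$ on $C$:
$$\varphi_C(\tau_C,\eta)=\sum_{Q\in\mathcal{Q}_C}\lambda_Q\|\eta_Q-\tau_Q\|_1-T\,S(\eta).$$
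It is convex and can be evaluated to any precision. By Fannes' inequality [16], it changes by $\mathcal{O}((W+Ts)\sqrt\delta)$ when $\eta$ moves by $\delta\le1$ in trace norm. The ellipsoid method [19, Section 4.3], followed by rounding, therefore finds a rational state $\sigma_C(\tau_C)$ and a rational number $a_C(\tau_C)$ with
$$\varphi_C(\tau_C,\sigma_C(\tau_C))\le a_C(\tau_C)\le\min_\eta\varphi_C(\tau_C,\eta)+\frac{W}{qn}$$
in time polynomial in $d^s$ and $N$.

For a family $\tau$ of guesses, one per cluster, define
$$b_e(\tau)=\operatorname{tr}\Bigl(h_e\bigotimes_{C:\,e\cap C\ne\emptyset}\tau_{e\cap C}\Bigr),\qquad\Psi(\tau)=\sum_Ca_C(\tau_C)+\sum_eb_e(\tau).$$
Replacing tensor factors one at a time shows that every $\mathcal{C}$-product $\sigma$ satisfies
$$\Bigl|\operatorname{tr}(\mathcal{H}\sigma)-\sum_eb_e(\tau)\Bigr|\le\sum_C\sum_{Q\in\mathcal{Q}_C}\lambda_Q\|\sigma_Q-\tau_Q\|_1 .\tag{6}$$
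Entropy is additive on products. Hence (6) implies that $\sigma(\tau)=\bigotimes_C\sigma_C(\tau_C)$ satisfies $f_T(\sigma(\tau))\le\Psi(\tau)$ for every $\tau$.

Conversely, let $\sigma^\star$ be the product obtained by applying Theorem 6 to a minimizer of $f_T$. Choose every $\tau_Q$ within $1/q$ of $\sigma^\star_Q$. Then
$$\sum_Ca_C(\tau_C)\le-T\,S(\sigma^\star)+(k+1)W/q,$$
and (6) gives $\sum_eb_e(\tau)\le\operatorname{tr}(\mathcal{H}\sigma^\star)+kW/q$. Therefore
$$\Psi(\tau)\le f_T(\sigma^\star)+(2k+1)W/q\le F_T+(6k+4)W/q .$$

It thus suffices to minimize $\Psi(\tau)$. In a tree decomposition of the interaction graph, replace each qudit by its cluster. Since clusters are connected, this gives a tree decomposition of width at most $t$ on the set of clusters. Every summand of $\Psi$ depends only on the clusters of one bag. Standard dynamic programming over the guesses now finds the minimum. There are $q^{\mathcal{O}(s(t+1)^{k-1})}$ guesses per cluster and at most $t+1$ clusters per bag, which gives the stated time. □

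**Theorem 9.** *Let $\mathcal{H}$ be an $H$-minor-free $k$-local Hamiltonian, $T\ge0$, and $0<\epsilon\le1/2$. A deterministic algorithm computes a product $\sigma$ over clusters of size $2^{\mathcal{O}(\epsilon^{-1}\log\epsilon^{-1})}$ and a number $\tilde F$ with*
$$F_T\le f_T(\sigma)\le\tilde F\le F_T+\epsilon W$$
*in time $2^{2^{\mathcal{O}(\epsilon^{-1}\log\epsilon^{-1})}}N^{\mathcal{O}(1)}$.*

*Proof.* Apply Lemma 4 with $p=\lceil4(k+1)/\epsilon\rceil$. One of the families omits terms of total strength $W_0\le(k+1)W/p\le\epsilon W/4$. Let $\mathcal{H}'$ consist of the terms in this family. Its interaction graph has treewidth at most $t=\mathcal{O}(1/\epsilon)$. The functions $f_T$ of $\mathcal{H}$ and $\mathcal{H}'$ differ by at most $W_0$ on every state.

Apply Lemma 8 to $\mathcal{H}'$ with $q=\lceil(12k+8)/\epsilon\rceil$, and return $\sigma$ and $\tilde F=\Psi+W_0$. Then
$$f_T(\sigma)\le\tilde F\le F_T+2W_0+\epsilon W/2\le F_T+\epsilon W.$$
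The bounds on size and time follow from $s=(tq)^{\mathcal{O}(q)}$. □

### 5.2 Relative Error

Adding a multiple of the identity changes the meaning of a relative error. As in [5], we therefore take $\mathcal{H}$ to be traceless. It then has a unique expansion
$$\mathcal{H}=\sum_{U\ne\emptyset}\hat h_U,$$
where $\hat h_U$ acts on $U$ and has zero partial trace over each qudit of $U$. Only subsets of terms occur, so the expansion can be computed in polynomial time. Put $\hat W=\sum_U\|\hat h_U\|$.

The next lemma extends a bound of [5] for planar 2-local Hamiltonians. Random product states are used for a related purpose by Harrow and Montanaro [20].

**Lemma 10.** *There is a constant $c>0$, depending only on $H$, $k$, and $d$, such that every traceless $H$-minor-free $k$-local Hamiltonian satisfies $F_0\le-c\hat W$.*

*Proof.* By Lemma 4 with $p=k+2$, the interaction graph is a union of $k+2$ graphs of bounded treewidth. Its vertices can therefore be ordered so that each has at most $\kappa=\mathcal{O}(1)$ later neighbors. Let $J_v=\max_{U\ni v}\|\hat h_U\|$. Each vertex is the first vertex of at most $2^\kappa$ cliques, so $\hat W\le2^\kappa\sum_vJ_v$. A proper coloring with $\kappa+1$ colors yields an independent set $L$ with
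$$\sum_{v\in L}J_v\ge\frac{\hat W}{2^\kappa(\kappa+1)} .$$

Put each qudit $u\notin L$ independently into a uniformly random state $\Pi_{x_u}$. The average of these states is $I/d$, so every $\hat h_U$ with $U\cap L=\emptyset$ has expected energy zero. Each other nonzero $\hat h_U$ meets $L$ in exactly one qudit. Those containing $v\in L$ act on it as the traceless Hermitian operator
$$Y_v=\sum_{U\ni v}\operatorname{tr}_{U\setminus v}\Bigl(\hat h_U\Bigl(I_v\otimes\bigotimes_{u\in U\setminus v}\Pi_{x_u}\Bigr)\Bigr).$$
Put $v$ into a ground state of $Y_v$. Since $Y_v$ is traceless, this contributes at most $-\|Y_v\|/d$ to the energy.

To bound $\mathbb{E}\|Y_v\|$ from below, let $R_x=d\,D_x-\operatorname{tr}(D_x)I$. Then $\|R_x\|\le2d^2$. By (1), a uniformly random $x$ satisfies
$$\mathbb{E}\operatorname{tr}(\Pi_xY)=\operatorname{tr}(Y)/d,\qquad\mathbb{E}\bigl[\operatorname{tr}(\Pi_xY)R_x\bigr]=Y-\operatorname{tr}(Y)I/d$$
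for every matrix $Y$. It follows that for each $U\ni v$ with $\hat h_U\ne0$,
$$\mathbb{E}\Bigl[Y_v\otimes\bigotimes_{u\in U\setminus v}R_{x_u}\Bigr]=\hat h_U .$$
Indeed, consider the summand of $Y_v$ that comes from a set $U'$. It contributes zero by the first identity if $U'\not\subseteq U$, and zero by the second if $U\not\subseteq U'$. For $U'=U$, the second identity returns $\hat h_U$.

Thus $\mathbb{E}\|Y_v\|\ge J_v/(2d^2)^{k-1}$. The expected energy of our state is at most $-c\hat W$, where $1/c=2^\kappa(\kappa+1)\,d\,(2d^2)^{k-1}$. □

**Theorem 12.** *Given a traceless $H$-minor-free $k$-local Hamiltonian and $0<\epsilon\le1/2$, one can compute, within the time bound of Theorem 9, a product $\sigma$ over clusters of bounded size with*
$$F_0\le\operatorname{tr}(\mathcal{H}\sigma)\le(1-\epsilon)F_0 .$$

*Proof.* Assign each nonzero $\hat h_U$ to one term $e\supseteq U$, and replace $h_e$ by the sum of the operators assigned to $e$. Drop the terms that become zero. This preserves $\mathcal{H}$, the new factor graph is a subgraph of the old one, and the new total strength is at most $\hat W$. Apply Theorem 9 with $T=0$ and accuracy $c\epsilon$. By Lemma 10, the error is at most $c\epsilon\hat W\le\epsilon|F_0|$. □

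For $k=d=2$ and planar graphs, this is the PTAS asked for in [5]. We record two further consequences of Theorem 9.

**Corollary 13.** *The largest eigenvalue of an $H$-minor-free $k$-local Hamiltonian with positive semidefinite terms admits a deterministic PTAS. In particular, so does weighted* QUANTUM MAX-CUT *on every proper minor-closed class of graphs.*

*Proof.* The maximally mixed state has energy at least $W/d^k$. Apply Theorem 9 to $-\mathcal{H}$ with $T=0$ and accuracy $\epsilon/d^k$. In QUANTUM MAX-CUT, every term is a positive multiple of the singlet projector. □

**Corollary 14.** *For every $H$-minor-free $k$-local Hamiltonian and every rational $\beta>0$, the value $\ln\operatorname{tr}e^{-\beta\mathcal{H}}$ can be approximated within $\epsilon\beta W$ in the time bound of Theorem 9.*

## 6 Conclusion

We have shown that Baker's approach gives approximation schemes for quantum spin systems on all proper minor-closed classes, whatever the degrees, interaction strengths, and temperature. The main remaining question is whether the dependence on $1/\epsilon$ can be made singly exponential. By Theorem 7, this cannot be achieved by writing down the states of the clusters explicitly. Binary trees with geometrically decreasing strengths are a natural first case.

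## References

1. B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41, 1994.
2. E. D. Demaine, M. Hajiaghayi, K. Kawarabayashi. Algorithmic graph minor theory: decomposition, approximation, and coloring. *FOCS* 2005.
3. S. Tazari. Faster approximation schemes and parameterized algorithms on $H$-minor-free and odd-minor-free graphs. arXiv preprint, 2010.
4. D. Aharonov, D. Gottesman, S. Irani, J. Kempe. The power of quantum systems on a line. *Comm. Math. Phys.* 287, 2009.
5. N. Bansal, S. Bravyi, B. M. Terhal. Classical approximation schemes for the ground-state energy of quantum and classical Ising spin Hamiltonians on planar graphs. *Quantum Inf. Comput.* 9, 2009. arXiv:0705.1115.
6. F. G. S. L. Brandão, A. W. Harrow. Product-state approximations to quantum ground states. *STOC* 2013. arXiv:1310.0017.
7. T. Bergamaschi. Improved product-state approximation algorithms for quantum local Hamiltonians. *ICALP* 2023. arXiv:2210.08680.
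8. Classical algorithms for quantum many-body systems in equilibrium. arXiv:2612.15446, 2026.
9. S. Gharibian, O. Parekh. Almost optimal classical approximation algorithms for a quantum generalization of Max-Cut. *APPROX* 2019.
10. S. Piddock. Quantum Max-Cut is NP hard to approximate. arXiv:2510.07995, 2025.
11. S. Khanna, R. Motwani. Towards a syntactic characterization of PTAS. *STOC* 1996.
12. D. S. Hochbaum, W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. *J. ACM* 32, 1985.
13. P. Raghavendra, N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. *SODA* 2012.
14. R. Diestel. *Graph Theory*. Springer, 5th edition, 2017.
15. H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25, 1996.
16. M. M. Wilde. *Quantum Information Theory*. Cambridge University Press, 2nd edition, 2017.
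17. R. J. Lipton, D. J. Rose, R. E. Tarjan. Generalized nested dissection. *SIAM J. Numer. Anal.* 16, 1979.
18. R. J. Lipton, R. E. Tarjan. Applications of a planar separator theorem. *SIAM J. Comput.* 9, 1980.
19. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
20. A. W. Harrow, A. Montanaro. Extremal eigenvalues of local Hamiltonians. *Quantum* 1, 2017.
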